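# The exact rate of Langevin simulated annealing with arbitrarily slowly vanishing steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider Euler-discretised simulated annealing at temperature $E/\ln t$, with steps $\eta_k$ and elapsed time $t_k$. Tang and Zhou proved $\mathbb P(f(x_k)>\min f+\delta)\le t_k^{-\min\{\delta/E,\,(1-E_*/E)/2\}+o(1)}$ for steps $\eta_k=o(1/t_k)$, and asked whether this rate is optimal. We show that the probability equals $t_k^{-\delta/E+o(1)}$ for every $\delta>0$ whenever $t_k\to\infty$ and $\eta_k\to0$. The last condition cannot be weakened, but a small constant step already gives any fixed fraction of this exponent. For polylogarithmically small steps we obtain the exact asymptotic equivalent, with no assumption on the structure of the critical points.

## 1. Setting and results

We study the annealing diffusion and its Euler scheme,
$$dX_t=-\nabla f(X_t)\,dt+\sqrt{2/\beta(t)}\,dB_t, \tag{1}$$
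$$x_{k+1}=x_k-\eta_k\nabla f(x_k)+\sqrt{2\eta_k/\beta(t_{k+1})}\,Z_k,\qquad t_k=\eta_0+\dots+\eta_{k-1}, \tag{2}$$
where the $Z_k$ are independent standard Gaussian vectors. We treat both at once. For (2) we write $X_{t_k}=x_k$, and all times are understood to be grid times $t_k$. For (1), conditions on the steps are void.

**Standing assumptions.**

- **(A1)** $f\in C^2(\mathbb R^d)$, $\min f=0$, and $\liminf_{|x|\to\infty}|\nabla f(x)|>0$.
- **(A2)** $\beta$ is continuous and positive, and $\beta(t)/\ln t\to1/E$ with $0<E<\infty$. The variable $f(X_0)$ has moments of all orders.
- **(A3)** For (2): $\nabla f$ is $L$-Lipschitz and $t_k\to\infty$. For (1): $\Delta f\le c_0|\nabla f|^2+C$ for some $0\le c_0<\inf\beta$.

Following steepest descent from $x$ into a fixed ball shows that $f(x)\ge c|x|-C$. So the Gibbs probability measure $\nu_\beta\propto e^{-\beta f}dx$ exists.

Let $H(x,z)$ be the infimum, over paths from $x$ to $z$, of the maximum of $f$ on the path. Put
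$$E_*=\sup_x\ \sup_{z:f(z)=0}\big[H(x,z)-f(x)\big],\qquad E_0=\sup_x\ \inf_{z:f(z)=0}\big[H(x,z)-f(x)\big].$$
If the global minimiser is unique, then $E_0=E_*$ is the usual critical depth.

Theorem 1 also uses the following condition, which holds for Morse, Morse–Bott and real-analytic $f$.

- **(F)** The critical set has finitely many components, and any two points of a component are joined by a Lipschitz path inside it.

The hypotheses of the discrete theorem of [TZ] imply (A1)–(A3), (F) and $\eta_k\to0$. Those of its continuous theorem imply (A1)–(A3) and (F) when $\inf\beta>1$ or the Hessian is bounded.

### Previous results

Convergence of (1) for $E>E_*$ is classical [CHS, HKS, Mi]. On compact spaces, [HS, HKS] bound $L^p$ norms of the density relative to the Gibbs measure. Márquez [Ma] obtained large deviations for $f(X_t)$ at small levels. Sharp estimates on finite state spaces are in [Ca]. For (2), Gelfand and Mitter [GM] proved convergence with $\eta_k\asymp1/k$. Kushner [Ku] studied escape times for related recursions with steps of order $1/\ln k$.

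Put $r=\min\{\delta/E,(1-E_*/E)/2\}$. The best tail estimates I know for discretised annealing are the following.

- Tang and Zhou [TZ], and Tang, Wu and Zhou [TWZ], prove $\mathbb P(f(x_k)>\delta)\le t_k^{-r+o(1)}$ for (2). They need $\eta_kt_k=O(1)$ or stronger, so the exponent in terms of the iteration count $k$ is at most $r/2<1/4$.
- Changing the dynamics raises the exponent in $k$ to $2r/3$ (kinetic Langevin, He, Tan and Wu [HTW]) or to $4r/(5+E_*/E)$ (third-order Langevin, Wang and Zhu [WZ1]).
- Wang and Zhu [WZ2] obtain the exponent $\delta/E$ in $t$ for (1) and for an implicit scheme with $\eta_k=ct_k^{-a}$. They assume a subexponential Poincaré inequality within the global wells, which excludes non-global wells of positive depth. Their lower bound needs a further accessibility condition. They also prove Gibbs equivalents near the global minimisers when $E>3H/2$ and $a>H/E$, where $H$ is the height connecting the global wells.

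All these discrete estimates require polynomially small steps.

### New results

**Theorem 1 (exact exponent).** *Assume (F).*

*(a) If $E>E_*$ and $\eta_k\to0$, then for every nonempty open $A\subset\mathbb R^d$,*
$$\lim_{t\to\infty}\frac{\ln\mathbb P(X_t\in A)}{\ln t}=-\frac{\inf_Af}{E}.$$
*In particular, $\mathbb P(f(X_t)>\delta)=t^{-\delta/E+o(1)}$ for every $\delta>0$.*

*(b) Let $E>E_0$ and $0<\theta<1$. There is $\eta_*=\eta_*(f,E,\theta)>0$ such that $\limsup\eta_k<\eta_*$ implies*
$$\mathbb P(f(X_t)>\delta)\le t^{-\theta\delta/E+o(1)}\qquad\text{for every }\delta>0.$$

Part (a) answers the question of [TZ]: the term $(1-E_*/E)/2$ can be removed, and what remains is exact. Taking $\eta_k=1/\ln(k+2)$ gives
$$\mathbb P(f(x_k)>\delta)=k^{-\delta/E+o(1)},$$
which beats every iteration exponent listed above. Part (b) includes constant steps.

**Theorem 2 (exact asymptotics).** *Condition (F) is not assumed. Suppose that $\beta$ is $C^1$ and*
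$$\beta'(t)=O(1/t),\qquad \beta(t)^{3d+3}e^{E_*\beta(t)}=o(t),\qquad \eta_k(\ln t_k)^{2d+3}\to0 .$$
*Then for every $M>0$, uniformly over Borel sets $A$,*
$$\mathbb P(X_t\in A)=(1+o(1))\,\nu_{\beta(t)}(A)+O(t^{-M}).$$
*In particular, $\mathbb P(X_t\in A)\sim\nu_{\beta(t)}(A)$ for every fixed $A$ of positive Lebesgue measure.*

The middle condition is automatic if $E>E_*$. For example, suppose that $\beta(t)=E^{-1}\ln t$ for large $t$, that the global minimiser $z$ is unique and nondegenerate, and that $\delta$ is a regular value. Laplace's method and the coarea formula then give
$$\mathbb P(f(X_t)>\delta)\sim\frac{\sqrt{\det\nabla^2f(z)}}{(2\pi)^{d/2}}\Big(\int_{\{f=\delta\}}\frac{d\sigma}{|\nabla f|}\Big)\Big(\frac{\ln t}{E}\Big)^{d/2-1}t^{-\delta/E}.$$

Theorem 2 also reaches $E=E_*>0$. The choices $\beta(t)=(\ln t-(3d+4)\ln\ln t)/E_*$ for large $t$ and $\eta_k=(\ln(k+2))^{-2d-4}$ give $\mathbb P(f(x_k)>\delta)=k^{-\delta/E_*+o(1)}$. When $E_0=0$, the constant $E_*$ is the height connecting the global wells. So, under our standing assumptions, the threshold $E>3H/2$ of [WZ2] drops to $E>H$.

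**Proposition 3 (step conditions are necessary).** *Let $d=1$, $f(x)=x^2/2$, $\eta_k\le1$, $\beta$ nondecreasing, and $x_0\sim N(0,2/\beta(0))$. Fix $\delta>0$.*

*(i) If $\mathbb P(f(x_k)>\delta)=t_k^{-\delta/E+o(1)}$, then $\eta_k\to0$.*

*(ii) If $(\eta_k)$ is nonincreasing and $\mathbb P(f(x_k)>\delta)\sim\nu_{\beta(t_k)}(f>\delta)$, then $\eta_k\ln t_k\to0$.*

Thus the step condition in Theorem 1(a) is optimal, and some logarithmic condition is needed in Theorem 2. I do not claim that the power $2d+3$ is optimal. The main contribution is the treatment of (2); the diffusion is covered by the same proofs.

Earlier proofs make the discretisation error smaller than a power of the spectral gap, which is exponentially small in $\beta$. We avoid this in two ways. For Theorem 1, we show that approximate detailed balance between the critical components is enough. For Theorem 2, we bound the time-integrated $L^1$ gradient of the semigroup by a polynomial in $\beta$.

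Below, $c$ and $C$ denote positive constants that may change from line to line. They do not depend on $t$ or on the current inverse temperature.

## 2. Reduction to a fixed temperature on a torus

**Lemma 4.** *Fix $\theta\in[1/2,1)$. There are $\eta',C_1>0$, depending on $f$ and $\theta$, with the following property. Put $W_\lambda=e^{\lambda f}$ and $\mathcal N_\lambda=\{|\nabla f|^2\le C_1/\lambda\}$. If $\limsup\eta_k<\eta'$, then for every $M$ and $\delta>0$, with $\lambda=\theta\beta(t)$,*
$$\mathbb P(f(X_t)>\delta)\le Ce^{-\lambda\delta}\Big(1+\sup_{t/4\le s\le t}\mathbb E\big[(W_\lambda1_{\mathcal N_\lambda})(X_s)\big]\Big)+O(t^{-M}). \tag{3}$$
*Moreover, for all $R\ge R(f,E,\theta,M)$,*
$$\mathbb P\Big(\sup_{t/3\le s\le t}f(X_s)\ge R\Big)=O(t^{-M}). \tag{4}$$

*Proof.* Let $\lambda>0$, and let $\vartheta$ be the ratio of $\lambda$ to the current inverse temperature. Suppose $\vartheta\le(1+\theta)/2$.

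For a step of size $\eta$, the inequality $f(x+y)\le f(x)+\nabla f(x)\cdot y+L|y|^2/2$ and a Gaussian integral give
$$\frac{\mathbb E[W_\lambda(x_{k+1})\mid x_k=x]}{W_\lambda(x)}\le(1-2\vartheta L\eta)^{-d/2}\exp\Big\{-\lambda\eta|\nabla f(x)|^2\Big(1-\frac{L\eta}2-\frac{\vartheta(1-L\eta)^2}{1-2\vartheta L\eta}\Big)\Big\}.$$
For $\eta\le\eta'$ small, this is at most $\exp\{\eta(C-c\lambda|\nabla f(x)|^2)\}$. With a suitable $C_1$, it is therefore at most $e^{-\eta}+C\eta1_{\mathcal N_\lambda}(x)$.

For (1), the generator $\mathcal L_s$ at time $s$ satisfies
$$\frac{\mathcal L_sW_\lambda}{W_\lambda}\le C\vartheta-\lambda\Big(1-\vartheta-\frac{c_0}{\beta(s)}\Big)|\nabla f|^2 \tag{5}$$
for every $\lambda>0$. For large $s$ and $\vartheta\le(1+\theta)/2$, this is at most $-1+C1_{\mathcal N_\lambda}$.

Iterate the first bound, or apply Itô's formula and localisation to the second. For large $s<s'$, with $\vartheta\le(1+\theta)/2$ on $[s,s']$, and any event $\Omega$ determined at time $s$, we get
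$$\mathbb E[W_\lambda(X_{s'});\Omega]\le e^{-(s'-s)}\mathbb E[W_\lambda(X_s);\Omega]+C\sup_{s\le u\le s'}\mathbb E[(W_\lambda1_{\mathcal N_\lambda})(X_u)]. \tag{6}$$

At each fixed time $s_0$, the variable $f(X_{s_0})$ has all moments. For (2), this follows from $|\nabla f|^2\le2Lf$, which gives $f(x_{k+1})\le C_k(f(x_k)+|Z_k|^2)$. For (1), inequality (5) with $\lambda=\inf\beta-c_0$ gives non-explosion and $\mathbb Ee^{\lambda(f(X_{s_0})-f(X_0))}<\infty$.

By (A1), we can fix $\lambda_0$ and $R_0$ with $\mathcal N_{\lambda_0}\subset\{f\le R_0\}$. Apply (6) with $\lambda_0$, from a large fixed time $s_0$, on the event $\{f(X_{s_0})\le\sqrt t/2\}$. Markov's inequality gives
$$\sup_{s\ge s_0}\mathbb P(f(X_s)>\sqrt t)=O(t^{-M})\quad\text{for every }M.$$

Now take $\lambda=\theta\beta(t)$. This is allowed on $[t/4,t]$, where $\beta(s)/\beta(t)\to1$ uniformly. Let $s$ be the first time that is at least $t/4$, and let $\Omega=\{f(X_s)\le\sqrt t\}$. For $s'\in[t/3,t]$ and large $t$, the first term on the right of (6) is at most $1$. Markov's inequality gives (3).

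Finally, $1_\Omega\,[W_\lambda(X_u)+C(t-u)e^{\lambda R_0}]$ is a nonnegative supermartingale for $u\in[t/3,t]$, with initial mean $O(te^{\lambda R_0})$. The maximal inequality bounds the probability in (4) by $Cte^{-\lambda(R-R_0)}+\mathbb P(\Omega^c)$. ∎

**The torus.** Given $M$, take $R$ as in (4) and larger than all critical values of $f$. Choose a smooth $\psi$ with $\psi(y)=y$ on $[0,R]$, $0<\psi'\le1$ on $[0,R+1)$, and $\psi'=0$ on $[R+1,\infty)$. Then $F=\psi\circ f$ is constant outside a compact set. We regard it as a $C^2$ function on the flat torus $\mathbb T$ obtained from a cube whose interior contains $\{f\le R+2\}$.

Since $\psi$ is nondecreasing and 1-Lipschitz, projecting paths to $\mathbb T$ shows that the two depths of $F$ are at most $E_0$ and $E_*$. The critical set of $F$ is that of $f$ together with $\{f\ge R+1\}$, which is a compact manifold with boundary in $\mathbb T$. So $F$ satisfies (F) if $f$ does.

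**Definition.** An *$(\eta,\varepsilon)$-process* at the constant inverse temperature $\beta$ is a solution on $\mathbb T$, with arbitrary initial law, of
$$dY_s=-a_s\nabla F(Y_{\underline s})\,ds+\sqrt{2/\beta}\,dB_s,\qquad0\le s\le S.$$
Here $a_s$ is deterministic with $|a_s-1|\le\varepsilon\le1$, and $\underline s$ is the last grid time not exceeding $s$. The grid is either all of $[0,S]$, or a finite deterministic partition of mesh at most $\eta\le 1$ on whose intervals $a$ is constant.

The process is Markov at grid times. Its drift differs from $-\nabla F(Y_s)$ by
$$b_s=\nabla F(Y_s)-a_s\nabla F(Y_{\underline s}),\qquad|b_s|\le C(\varepsilon+|Y_s-Y_{\underline s}|). \tag{7}$$

**Freezing the temperature.** Let $t/3\le t'<t$ and $\beta=\beta(t)$. From time $t'$, run the dynamics with $F$ in place of $f$ and with the same noise. Then change time, as is also done in [WZ2]:

- For (2), put $a=\beta(t_{k+1})/\beta$ and give step $k$ the length $\eta_k/a$.
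- For (1), put $a=\beta(u)/\beta$ and $ds=du/a$.

For large $t$, this gives an $(\eta,\varepsilon)$-process with
$$\varepsilon=\sup_{t'\le u\le t}\Big|\frac{\beta(u)}\beta-1\Big|,\qquad\eta=2\max_{t'\le t_k<t}\eta_k,\qquad S\ge\frac{t-t'}2, \tag{8}$$
where $\eta=0$ for (1). The two processes agree until $f$ reaches $R$. Hence (4) gives
$$\mathbb P\big(Y_S=X_t\in\{f<R\}\big)=1-O(t^{-M}). \tag{9}$$

## 3. Proof of Theorem 1

**Proposition 5.** *Assume (F). Let $A\subset\mathbb T$ be open and nonempty, and let $\zeta>0$. There are $\varepsilon>0$ and $\beta_0$ such that every $(\varepsilon,\varepsilon)$-process with $\beta\ge\beta_0$ satisfies*
$$\mathbb P(Y_S\in A)\le e^{-\beta(\inf_AF-\zeta)}\quad\text{if }S\ge e^{\beta(E_0+\zeta)},$$
$$\mathbb P(Y_S\in A)\ge e^{-\beta(\inf_AF+\zeta)}\quad\text{if }S\ge e^{\beta(E_*+\zeta)}.$$

Steps 1–3 below adapt the finite-state reduction of Freidlin and Wentzell [FW]. Steps 4–5 follow the "stability, then merging" plan of Saloff-Coste and Zúñiga [SZ]. Stability comes from an explicit invariant polytope, in the spirit of the invariant regions of [CNP].

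### Step 1. The quasi-potential

For an absolutely continuous path $\varphi$ on $[0,T]$, let
$$I(\varphi)=\tfrac14\int_0^T|\dot\varphi+\nabla F(\varphi)|^2=\tfrac14\int_0^T\big(|\dot\varphi|^2+|\nabla F(\varphi)|^2\big)+\tfrac12\big(F(\varphi_T)-F(\varphi_0)\big). \tag{10}$$
Let $V(x,y)$ be the infimum of $I$ over paths of any duration from $x$ to $y$. It satisfies the triangle inequality and $V(x,y)\le C|x-y|$, so it is Lipschitz. Put $\bar V=\max V$. Reversing paths in (10) gives
$$F(x)+V(x,y)=F(y)+V(y,x). \tag{11}$$

Let $K_1,\dots,K_N$ be the components of the critical set. Traversing a Lipschitz path slowly shows that $V=0$ on $K_i\times K_i$. Hence $F$ has a constant value $F_i$ on $K_i$, and we order these values so that $0=F_1\le\dots\le F_N$. Write $V_{ij}=V(K_i,K_j)$ and $V_i(O)=\inf_{y\in O}V(K_i,y)$.

Gradient trajectories have zero action and accumulate at critical points. So the closed sets $D_i=\{y:V(y,K_i)=0\}$ cover $\mathbb T$. By (11),
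$$\min_i\,[F_i+V_i(A)]=\inf_AF. \tag{12}$$

**Chain property.** *If $K_i$ and $K_j$ are joined by a path on which $F\le h$, then there is a sequence of distinct indices from $i$ to $j$ whose consecutive members $a,b$ satisfy $F_a+V_{ab}\le h$.*

Indeed, the path is connected and is covered by finitely many closed sets $D_a$. So there is a sequence from $i$ to $j$ in which consecutive sets $D_a,D_b$ share a point $y$ of the path. By (11),
$$F_a+V_{ab}\le F_a+V(K_a,y)+V(y,K_b)=F(y)\le h.$$

### Step 2. Estimates on bounded time intervals

Fix a small $\gamma>0$, to be chosen in terms of $F$ and $\zeta$ only. Let $U_i$ be the open $\rho$-neighbourhood of $K_i$. Take $\rho<1$ so small that the $U_i$ have disjoint closures and the errors $O(\rho)$ below are less than $\gamma/4$. Note that $V_i(U_j)=V_{ij}+O(\rho)$.

Choose grid times $0=s_0<\dots<s_{n_*}=S$ with gaps in $[1,3]$. Then $\xi_n=Y_{s_n}$ is a Markov chain.

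**Claim.** *There are an integer $m$ and $\varepsilon>0$ such that, for large $\beta$, all $n$ and $i$, and $O\in\{A,U_1,\dots,U_N\}$:*

1. *$\mathbb P(\xi_{n+1},\dots,\xi_{n+m}\notin\bigcup_jU_j\mid\xi_n=x)\le e^{-2\beta\bar V}$ for all $x$.*
2. *$\mathbb P(\xi_{n+l}\in O\mid\xi_n=x)\le e^{-\beta(V_i(O)-\gamma)}$ for $x\in U_i$ and $1\le l\le2m$.*
3. *$\mathbb P(\xi_{n+l}\in O\mid\xi_n=x)\ge e^{-\beta(V_i(O)+\gamma)}$ for $x\in U_i$ and $m\le l\le2m$. If $O=U_i$, this also holds for $1\le l\le m$.*

We first prove this for the exact diffusion ($a\equiv1$, $\underline s=s$), with $2\bar V+1$ in place of $2\bar V$ and $\gamma/2$ in place of $\gamma$. Its law $\mathbb P^0$ on the time interval $[0,6m]$ satisfies the large deviation bounds with speed $\beta$ and action $I$, uniformly over compact sets of starting points [DZ, Corollary 5.6.15].

For item 1, consider the closed set of paths having a point outside $\bigcup U_j$ in every interval $[3l,3l+3]\subset[0,m]$. On each such interval, the path either travels a distance $\rho/2$ or stays $\rho/2$ away from the critical set. By (10), its action is at least $c_\rho\lfloor m/3\rfloor-\frac12\max F$ for some $c_\rho>0$. Take $m$ large.

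For item 2, the paths meeting $\overline O$ form a closed set. Those starting in $\overline{U_i}$ have action at least $V_i(O)-O(\rho)$.

For item 3, cover $[m,6m]$ by finitely many closed subintervals $J$ of length at most $\rho$. Each set $\{\varphi:\varphi(J)\subset O\}$ is open. For every $x\in\overline{U_i}$, it contains the following path of action at most $V_i(O)+O(\rho)$.

- Move straight to a point of a fixed finite $\rho$-net of $K_i$, and wait there.
- Follow a fixed nearly optimal path into $O$, timed to arrive at the start of $J$.
- Rest during $J$, and then follow the gradient flow.

The timing is possible for large $m$, because only finitely many nearly optimal paths are involved. For $O=U_i$, use the open set $\{\varphi:\varphi([1,6m])\subset U_i\}$ and the path that moves straight to $K_i$ and stays there.

We now transfer these bounds to an $(\varepsilon,\varepsilon)$-process, with law $\mathbb P$, started from the same point. Both laws have bounded drift. By Girsanov's theorem, the density $\mathcal R$ of either law with respect to the other is a stochastic exponential with bracket $\frac\beta2\int|b_s|^2ds$. By (7), under the reference law this bracket is at most
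$$Cm\beta\varepsilon^2+C\int_0^{6m}|B_s-B_{\underline s}|^2ds,$$
where $B$ is the driving Brownian motion of that law.

For $q>1$, Cauchy–Schwarz gives $\mathbb E\mathcal R^q\le(\mathbb E\exp(q^2\beta\int|b_s|^2ds))^{1/2}$. Jensen's inequality in $s$ then gives
$$\mathbb E\mathcal R^q\le e^{Cq^2m\beta\varepsilon^2}(1-Cq^2m\varepsilon)^{-d/4}.$$
For $\varepsilon$ small in terms of $q$ and $m$, Hölder's inequality yields
$$\mathbb P(\Gamma)\le2e^{Cqm\varepsilon^2\beta}\,\mathbb P^0(\Gamma)^{1-1/q}$$
for every path event $\Gamma$. The same holds with $\mathbb P$ and $\mathbb P^0$ exchanged. Choosing first $q$ large and then $\varepsilon$ small proves the Claim.

### Step 3. An exact finite-state equation

Write $y\lesssim y'$ if $y\le e^{C_N\gamma\beta}y'$ for large $\beta$, where $C_N$ depends **only on $N$**. Write $y\approx y'$ if this holds in both directions. Factors such as $m$ are absorbed by taking $\beta$ large.

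Let $\iota_n$ be the index of the last set $U_i$ visited by $\xi_0,\dots,\xi_n$, with $\iota_n=1$ if there is none. Put
$$u_i(n)=\mathbb P(\iota_n=i),\qquad p_i(n)=\mathbb P(\xi_n\in U_i).$$

Let $n\ge2m$. By item 1, some $p_j(l)$ with $n-2m<l\le n-m$ is at least $1/(2Nm)$. Item 3 then gives $p_i(n)\gtrsim e^{-\beta\bar V}$ for every $i$. It also gives $p_i(l)\lesssim p_i(n)$ for $n-m<l\le n$.

Outside an event of probability at most $e^{-2\beta\bar V}\lesssim p_i(n)e^{-\beta\bar V}$, the equality $\iota_n=i$ forces $\xi_l\in U_i$ for some $n-m<l\le n$. Conversely, $\xi_n\in U_i$ forces $\iota_n=i$. Hence $u_i(n)\approx p_i(n)$. Items 2 and 3 now give
$$\mathbb P(\iota_n=i,\ \xi_{n+m}\in A)\approx u_i(n)e^{-\beta V_i(A)}, \tag{13}$$
$$\Phi_{ij}(n):=\mathbb P(\iota_n=i,\ \iota_{n+m}=j)\approx u_i(n)e^{-\beta V_{ij}}. \tag{14}$$
For the upper bound in (14) with $j\ne i$, note that one of $\xi_{n+1},\dots,\xi_{n+m}$ must lie in $U_j$. For $j=i$ the upper bound is trivial.

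Summing (14) gives $u_j(n+m)\approx\max_iu_i(n)e^{-\beta V_{ij}}$. Apply this twice and use $\min_l(V_{il}+V_{lj})=V_{ij}$. It follows that $u_j(n+m)\approx u_j(n)$ for $n\ge3m$.

Keep the indices $n\equiv n_*\pmod m$ with $3m\le n\le n_*-m$. Interpolate $u$ linearly between consecutive ones, giving each block one unit of a new time $s$. On the block from $n$ to $n+m$, define $q_{ij}(s)=\Phi_{ij}(n)/u_i(s)$. Then, exactly,
$$\dot u_j=\sum_{i\ne j}(u_iq_{ij}-u_jq_{ji}),\qquad\Lambda^{-1}\le q_{ij}(s)\,e^{\beta V_{ij}}\le\Lambda, \tag{15}$$
with $\Lambda=e^{C_N\gamma\beta}\ge2$. The rates are right-continuous, derivatives are taken from the right, and the equation runs for a time at least $S/(3m)-6$. We have not assumed that $(\iota_n)$ is Markov.

### Step 4. A solution that stays near the Gibbs weights

Put $\pi_i=e^{-\beta F_i}$. By (11) and (15),
$$\pi_iq_{ij}\ge\Lambda^{-2}\pi_jq_{ji}. \tag{16}$$
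We construct a second solution $v$ of the linear equation (15), with the same rates, such that $v_i(s)\approx\pi_i$ at all times.

Put $\omega_i=8(4N)^{\#\{l:F_l>F_i\}}$. For $J\subset[N]=\{1,\dots,N\}$, write $\omega(J)=\sum_{i\in J}\omega_i$ and $v(J)=\sum_{i\in J}v_i$, and define
$$w(J)=\sum_{i\in J}\pi_i\,\Lambda^{-\omega_i/2-\omega(\{l\in J:\,l<i\})}.$$

Consider adding an index $j\notin J$ to $J$.

- The terms with $F_i<F_j$ do not change.
- The terms with $F_i=F_j$ share the same $\pi_i$ and $\omega_i$. Their sum therefore increases by exactly
$$\pi_j\,\Lambda^{-\omega_j/2-\omega(\{l\in J:\,F_l\le F_j\})}. \tag{17}$$
- The terms with $F_i>F_j$ decrease in total by at most $N\pi_je^{-\beta\Delta}$, where $\Delta>0$ is the least gap between distinct critical values.

The quantity (17) is at least $\pi_j\Lambda^{-\omega([N])}$, and $\omega([N])$ is bounded in terms of $N$. For small $\gamma$ and large $\beta$, the decrease is thus at most half of (17). Also $\omega(\{l:F_l>F_j\})\le\omega_j/4$ and $\omega_j\ge8$. Consequently, for $i\in J$ and $j\notin J$,
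$$w(J\cup\{j\})-w(J)\le\pi_j\Lambda^{-\omega(J)-2},\qquad w(J)-w(J\setminus\{i\})\ge\tfrac12\pi_i\Lambda^{-\omega(J)+4}. \tag{18}$$

Define the polytope
$$\mathcal P=\{v\in\mathbb R^N:\ v([N])=w([N]),\ \ v(J)\le w(J)\text{ for all }J\}.$$
It contains the point $v_i=\pi_i\Lambda^{-\omega_i/2-\omega(\{l:\,l<i\})}$, by termwise comparison. Every $v\in\mathcal P$ satisfies
$$\tfrac12\Lambda^{-\omega([N])}\pi_i\le w([N])-w([N]\setminus\{i\})\le v_i\le w(\{i\})\le\pi_i .$$

We claim that $\mathcal P$ is invariant under (15). The total mass is conserved. Suppose that $v\in\mathcal P$ and $v(J)=w(J)$ for a nonempty proper subset $J$. For $i\in J$ and $j\notin J$, the constraints give
$$v_i\ge w(J)-w(J\setminus\{i\}),\qquad v_j\le w(J\cup\{j\})-w(J).$$
By (16) and (18), $v_iq_{ij}\ge\frac12\Lambda^4v_jq_{ji}>v_jq_{ji}$. Thus $v(J)$ has a strictly negative right derivative whenever its constraint is tight. No solution can leave $\mathcal P$.

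Start a solution in $\mathcal P$ and normalise it to have total mass one. This gives the required $v$, with $v_i(s)\approx\pi_i$.

### Step 5. Forgetting the initial law

Put $g_i=u_i/v_i$. For a $C^1$ function $\Psi$, equation (15) for $u$ and $v$ gives
$$\frac d{ds}\sum_iv_i\Psi(g_i)=-\sum_{i\ne j}v_iq_{ij}\big[\Psi(g_i)-\Psi(g_j)-\Psi'(g_j)(g_i-g_j)\big].$$
Choose a time-independent $G\lesssim1$ such that $G\ge1/v_i(s)$ for all $s$ and all $i$ with $F_i=0$. Take $\Psi=\phi^2$, where either $\phi(y)=(y-G)_+$ or $\phi(y)=y-1$. In both cases, $\chi=\sum_iv_i\phi(g_i)^2$ satisfies
$$\dot\chi\le-\mathcal D,\qquad\mathcal D=\sum_{i\ne j}v_iq_{ij}\big(\phi(g_i)-\phi(g_j)\big)^2.$$

*First choice of $\phi$.* Here $\phi(g_j)=0$ whenever $F_j=0$. By the chain property, each $i$ is joined to such a $j$ by a chain with $F_a+V_{ab}\le F_i+E_0+\gamma$. Along this chain, $v_i\lesssim e^{\beta E_0}v_aq_{ab}$. Cauchy–Schwarz gives $\chi\lesssim e^{\beta E_0}\mathcal D$.

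*Second choice of $\phi$.* Here $\chi$ is the variance of $g$ under $v$, so $\chi\le\sum_iv_i(g_i-g_1)^2$. Chains to $K_1$ give $\chi\lesssim e^{\beta E_*}\mathcal D$ in the same way.

The initial value of $\chi$ and all the $1/v_i$ are $e^{O(\beta)}$. Take $\gamma$ small in terms of $\zeta$ and $N$. Under the corresponding hypothesis on $S$, Gronwall's inequality gives $\chi\le\frac14\min_iv_i$ at the final time, so $|\phi(g_i)|\le\frac12$ for all $i$.

The first choice therefore gives $u_i(n_*-m)\lesssim\pi_i$, and the second gives $u_i(n_*-m)\gtrsim\pi_i$. Sum (13) over $i$ and use (12). For $\gamma$ small enough, this proves Proposition 5. ∎

### Proof of Theorem 1

(a) Take $M>\inf_Af/E$, $R>\inf_Af$ and $0<\zeta<E-E_*$. Let $t'$ be the first time that is at least $t/2$. In (8) we then have $\varepsilon\to0$, $\eta\to0$, and $S\ge t/5\ge e^{\beta(E_*+\zeta)}$ for large $t$. Apply Proposition 5 to $A\cap\{f<R\}$, use (9), and let $\zeta\to0$. The tail statement follows because $\inf_{\{f>\delta\}}f=\delta$.

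(b) We may assume $\theta\ge1/2$. Let $\mathcal C$ be the finite set of positive critical values of $f$. Choose $0<\zeta<E-E_0$ with $2\zeta\le(1-\theta)y$ for all $y\in\mathcal C$. Build the torus with $M>y/E$ for all $y\in\mathcal C$.

Proposition 5 and (9) provide $\eta_*\in(0,\eta')$, depending only on $f,E,\theta$, such that $\limsup\eta_k<\eta_*$ implies
$$\mathbb P(f(X_s)>y-\zeta)\le s^{-(y-2\zeta)/E+o(1)},\qquad y\in\mathcal C.$$
Put $\lambda=\theta\beta(t)$. On $\mathcal N_\lambda$, the value of $f$ is within $o(1)$ of $\mathcal C\cup\{0\}$. Hence
$$\sup_{t/4\le s\le t}\mathbb E[(W_\lambda1_{\mathcal N_\lambda})(X_s)]\le t^{o(1)}\Big(1+\sum_{y\in\mathcal C}t^{(\theta y-y+2\zeta)/E}\Big)=t^{o(1)}.$$
Inequality (3), which holds for every $M$, now gives the result for all $\delta>0$. ∎

## 4. Proof of Theorem 2

In this section $\beta$ is large, $\nu\propto e^{-\beta F}$ is the Gibbs probability measure on $\mathbb T$, and $\|\cdot\|_p$ is the norm of $L^p(\nu)$. We also write $\nu$ for its Lebesgue density. Put
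$$\mathcal L=\beta^{-1}\Delta-\nabla F\cdot\nabla,\qquad P_s=e^{s\mathcal L}.$$
Divide $\mathbb T$ into $n=O(\beta^d)$ equal cubes of side $\ell\asymp1/\beta$. The density $\nu$ varies by a bounded factor on each tripled cube $3Q$. Write $g_Q$ for the Lebesgue average of $g$ over $Q$.

The first lemma is standard; compare [HKS].

**Lemma 6.** *We have $\|P_1\|_{1\to\infty}\le e^{C\beta}$. There is $S_1=C\beta^{2d}e^{\beta E_*}$ such that $\|P_sh-1\|_\infty\le e^{-\beta}$ for all $s\ge S_1$ and every probability density $h$ with respect to $\nu$.*

*Proof.* Conjugation by $e^{\beta F/2}$ turns $\mathcal L$ into $\beta^{-1}\Delta+\frac12\Delta F-\frac\beta4|\nabla F|^2$. The zeroth-order term is at most $C$. The Feynman–Kac formula and the bound $\nu\ge e^{-C\beta}$ give the first assertion.

Let $Q_0$ contain a global minimiser. Each cube $Q$ is joined to $Q_0$ by a chain of at most $n$ distinct, consecutively touching cubes on which $F\le\min_QF+E_*+C/\beta$. The Poincaré inequality on tripled cubes and Cauchy–Schwarz give
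$$(g_Q-g_{Q_0})^2\le Cn\ell^{2-d}\sum_{Q'\text{ in the chain}}\int_{3Q'}|\nabla g|^2dx.$$
It follows that $\nu(Q)(g_Q-g_{Q_0})^2\le Cn\ell^2e^{\beta E_*}\|\nabla g\|_2^2$. Sum over $Q$ and add the Poincaré inequalities within the cubes. This gives
$$\operatorname{Var}_\nu g\le C\beta^{2d-2}e^{\beta E_*}\|\nabla g\|_2^2.$$
So $-\mathcal L$ has spectral gap $\lambda_1\ge c\beta^{1-2d}e^{-\beta E_*}$. Writing $P_s=P_1P_{s-2}P_1$ gives $\|P_sh-1\|_\infty\le e^{C\beta-\lambda_1(s-2)}$. ∎

The next lemma is the key estimate. Its constant is polynomial in $\beta$, although $S_1$ may be exponentially large.

**Lemma 7.** *For every smooth $\phi$,*
$$\int_0^{3S_1}\|\nabla P_s\phi\|_1\,ds\le C\beta^{d+2}\|\phi\|_1 .$$

*Proof.* **An elliptic estimate.** We first show that, for $g\in C^2(\mathbb T)$,
$$\|\nabla g\|_1\le C\beta^d\|\mathcal Lg\|_1. \tag{19}$$
We apply the truncation method of Boccardo and Gallouët [BG] to one cube at a time. For a bounded nondecreasing $C^1$ function $T$, integration by parts on $\mathbb T$ gives
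$$\int T'(g)|\nabla g|^2d\nu=-\beta\int T(g)\,\mathcal Lg\,d\nu\le\beta\sup|T|\,\|\mathcal Lg\|_1. \tag{20}$$
Fix a cube $Q$ with $D:=(|\nabla g|)_Q>0$, and take
$$T(y)=\int_{g_Q}^y\Big(1+\frac{|y'-g_Q|}{\ell D}\Big)^{-1-1/d}dy'.$$
Then $\sup|T|\le d\ell D$. The Sobolev–Poincaré inequality from $W^{1,1}(Q)$ to $L^{1+1/d}(Q)$ gives $(1/T'(g))_Q\le C$. By Cauchy–Schwarz and (20),
$$D^2\le\big(T'(g)|\nabla g|^2\big)_Q\,\big(1/T'(g)\big)_Q\le\frac{C\beta\ell D}{\nu(Q)}\|\mathcal Lg\|_1.$$
Since $\beta\ell\le C$, we obtain $\int_Q|\nabla g|\,d\nu\le C\nu(Q)D\le C\|\mathcal Lg\|_1$. Summing over the cubes proves (19).

**Times $s\ge2$.** A symmetric Markov semigroup extends to a holomorphic contraction semigroup on $L^p$ in the sector $|\arg z|<\frac\pi2(1-|2/p-1|)$ [St, Chapter III, Theorem 1].

Take $1/p=1-1/\beta$, so that the half-angle is $\pi/\beta$. Cauchy's estimate gives $\|\mathcal LP_s\|_{p\to p}\le C\beta/s$. By Lemma 6,
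$$\|P_1\phi\|_p\le\|P_1\phi\|_1^{1-1/\beta}\|P_1\phi\|_\infty^{1/\beta}\le C\|\phi\|_1.$$
Combining these bounds with (19) gives
$$\|\nabla P_s\phi\|_1\le C\beta^d\|\mathcal LP_{s-1}P_1\phi\|_p\le\frac{C\beta^{d+1}}{s-1}\|\phi\|_1.$$
Since $\ln S_1=O(\beta)$, the integral over $[2,3S_1]$ is at most $C\beta^{d+2}\|\phi\|_1$.

**Times $s\le2$.** Normalise so that $\|\phi\|_1=1$. The function $\rho_s=\nu P_s\phi$ solves
$$\partial_s\rho=\beta^{-1}\Delta\rho+\nabla\cdot(\rho\nabla F),\qquad\int|\rho_s|\,dx\le1.$$
Put $y(s)=\int|\nabla\rho_s|\,dx$, which is locally bounded. Duhamel's formula for the heat equation gives
$$y(s)\le C\sqrt{\beta/s}+C\int_0^s\sqrt{\beta/(s-u)}\,\big(y(u)+1\big)\,du.$$
So $\bar y=\sup_{s\le c/\beta}\sqrt{s/\beta}\,y(s)$ satisfies $\bar y\le C+C\sqrt c\,\bar y$. For small $c$ this gives $\bar y\le C$.

For $s>c/\beta$, restart this argument at time $s-c/\beta$ to get $y(s)\le C\beta$. Finally, $\nu\nabla P_s\phi=\nabla\rho_s+\beta\rho_s\nabla F$. Hence $\|\nabla P_s\phi\|_1\le C(\sqrt{\beta/s}+\beta)$, whose integral over $[0,2]$ is $O(\beta)$. ∎

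**Proposition 8.** *Put $\kappa=\beta^{d+2}(\varepsilon+\sqrt{\eta/\beta})$. Suppose that $\beta$ is large, $\kappa\le c$, and $S\ge C\beta^{2d+2}e^{\beta E_*}$. Then every $(\eta,\varepsilon)$-process satisfies, for all Borel $A\subset\mathbb T$,*
$$|\mathbb P(Y_S\in A)-\nu(A)|\le C(\kappa+e^{-\beta})\,\nu(A)+e^{-\beta^2/3}.$$

*Proof.* Let $h_s$ denote the density of $Y_s$ with respect to $\nu$. Note that $\beta\eta\le1$.

**A bounded starting density.** Take a grid time $s_0\in[1,2]$. Compare $Y$ with driftless Brownian motion, using Girsanov's theorem and Cauchy–Schwarz. This gives $\mathbb P(Y_{s_0}\in A)\le e^{C\beta}\nu(A)^{1/2}$ for all $A$.

Since $\nu(h_{s_0}>e^{\beta^2})\le e^{-\beta^2}$, the event $\{h_{s_0}(Y_{s_0})>e^{\beta^2}\}$ has probability at most $e^{-\beta^2/3}$. Condition on its complement. This changes every probability by at most $e^{-\beta^2/3}$ and preserves the later dynamics. We may therefore assume $\|h_{s_0}\|_\infty\le2e^{\beta^2}$.

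The supremum of $\|h_s\|_\infty$ over grid times in $[s_0,S]$ is then finite. For a finite grid this holds because the Gaussian kernels are bounded. In continuous time it holds because the stochastic flow has Jacobian at least $e^{-CS}$.

**The local error.** For every measurable $\Phi\ge0$, we claim that
$$\mathbb E\big[|b_s|\,\Phi(Y_s)\big]\le C\big(\varepsilon+\sqrt{\eta/\beta}\big)\,\|h_{\underline s}\|_\infty\|\Phi\|_1. \tag{21}$$
If $s=\underline s$, this follows directly from (7). Otherwise put $u=s-\underline s\le\eta$. Since $\beta u\le1$ and the drift is bounded, the increment $z\in\mathbb R^d$ from any point $x$ has density at most $C(\beta/u)^{d/2}e^{-\beta|z|^2/(8u)}$. Also,
$$\nu(x)\le e^{C\beta|z|}\nu(x+z)\le Ce^{\beta|z|^2/(16u)}\nu(x+z).$$
Use $|b_s|\le C(\varepsilon+|z|)$, and integrate first in $x$ and then in $z$. This gives (21).

**Accumulated error.** Let $s_0\le s<s'$ be grid times with $s'-s\le3S_1$, and let $\phi$ be smooth. Itô's formula for $P_{s'-u}\phi(Y_u)$ and the symmetry of the semigroup give
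$$\int\phi\,(h_{s'}-P_{s'-s}h_s)\,d\nu=\int_s^{s'}\mathbb E\big[b_u\cdot\nabla P_{s'-u}\phi(Y_u)\big]\,du.$$
By (21), Lemma 7 and duality,
$$\|h_{s'}-P_{s'-s}h_s\|_\infty\le C_2\,\kappa\sup_{u\in[s,s']}\|h_{\underline u}\|_\infty. \tag{22}$$
Choose $c$ so that $C_2\kappa\le1/8$. Apply (22) with each grid time in $(s,s']$ as the endpoint. Since the semigroup contracts $L^\infty$, the supremum in (22) is at most $2\|h_s\|_\infty$.

If also $s'-s\ge S_1$, Lemma 6 now gives
$$\|h_{s'}-1\|_\infty\le e^{-\beta}+2C_2\kappa+\tfrac14\|h_s-1\|_\infty.$$
Split $[s_0,S]$ at grid times into at least $\beta^2$ blocks with lengths in $[S_1,3S_1]$, and iterate. We obtain
$$\|h_S-1\|_\infty\le C(\kappa+e^{-\beta})+2(e/4)^{\beta^2},$$
which proves the proposition. ∎

**Proof of Theorem 2.** Fix $M$ and build the torus, with $R>ME+2$. Put $\beta=\beta(t)$. Choose $t-t'$ between $C\beta^{2d+2}e^{\beta E_*}$ and twice that value, with $C$ large. By hypothesis, $t-t'=o(t)$.

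Since $\beta'(t)=O(1/t)$, formula (8) gives $\varepsilon\le C(t-t')/(t\beta)$. Therefore
$$\kappa\le C\,\frac{\beta^{3d+3}e^{\beta E_*}}t+\big(\eta\beta^{2d+3}\big)^{1/2}\longrightarrow0,$$
and Proposition 8 applies.

The measure $\nu$ on $\mathbb T$ and the measure $\nu_\beta$ on $\mathbb R^d$ have the same conditional law on $\{f<R\}$. Each gives the complement of this set a mass $O(e^{-\beta(R-1)})=O(t^{-M})$. Together with (9), this proves the uniform estimate.

If $A$ has positive Lebesgue measure, then $\nu_{\beta(t)}(A)\ge t^{-C_A}$ for some $C_A$ and all large $t$. Taking $M>C_A$ proves the last assertion. ∎

## 5. Proof of Proposition 3

The iterates are centred Gaussian variables. Put $r_k=\beta(t_k)\operatorname{Var}(x_k)$, so that $r_0=2$. Since $\beta$ is nondecreasing, $r_{k+1}\ge(1-\eta_k)^2r_k+2\eta_k$. Equivalently,
$$r_{k+1}-1\ge(1-\eta_k)^2(r_k-1)+\eta_k^2. \tag{23}$$
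In particular, $r_k\ge1$ and $r_{k+1}\ge1+\eta_k^2$.

For a standard normal $Z$, the function $e^{y^2/2}\mathbb P(Z>y)$ is decreasing. Hence
$$\frac{\mathbb P(f(x_k)>\delta)}{\nu_{\beta(t_k)}(f>\delta)}\ge\exp\Big\{\delta\beta(t_k)\Big(1-\frac1{r_k}\Big)\Big\}. \tag{24}$$

(i) If $\eta_k\not\to0$, the right side of (24) is at least a fixed positive power of $t_k$ along a subsequence. The denominator on the left is $t_k^{-\delta/E+o(1)}$, so the numerator cannot also have this form.

(ii) If the steps are nonincreasing, induction in (23) gives $r_k-1\ge\eta_k/2$. The ratio in (24) is then at least $\exp\{\delta\beta(t_k)\eta_k/3\}$. It can tend to $1$ only if $\eta_k\ln t_k\to0$. ∎

## References

- [BG] L. Boccardo, T. Gallouët, Non-linear elliptic and parabolic equations involving measure data, *J. Funct. Anal.* 87 (1989).
- [Ca] O. Catoni, Sharp large deviations estimates for simulated annealing algorithms, *Ann. Inst. H. Poincaré Probab. Statist.* 27 (1991).
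- [CHS] T.-S. Chiang, C.-R. Hwang, S.-J. Sheu, Diffusion for global optimization in $\mathbb R^n$, *SIAM J. Control Optim.* 25 (1987).
- [CNP] G. Craciun, F. Nazarov, C. Pantea, Persistence and permanence of mass-action and power-law dynamical systems, *SIAM J. Appl. Math.* 73 (2013).
- [DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
- [FW] M. Freidlin, A. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed., Springer, 2012.
- [GM] S. Gelfand, S. Mitter, Recursive stochastic algorithms for global optimization in $\mathbb R^d$, *SIAM J. Control Optim.* 29 (1991).
- [HKS] R. Holley, S. Kusuoka, D. Stroock, Asymptotics of the spectral gap with applications to the theory of simulated annealing, *J. Funct. Anal.* 83 (1989).
- [HS] R. Holley, D. Stroock, Simulated annealing via Sobolev inequalities, *Comm. Math. Phys.* 115 (1988).
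- [HTW] X. He, X. Tan, R. Wu, Convergence of simulated annealing using kinetic Langevin dynamics, arXiv:2206.06179.
- [Ku] H. Kushner, Asymptotic global behavior for stochastic approximation and diffusions with slowly decreasing noise effects: global minimization via Monte Carlo, *SIAM J. Appl. Math.* 47 (1987).
- [Ma] D. Márquez, Convergence rates for annealing diffusion processes, *Ann. Appl. Probab.* 7 (1997).
- [Mi] L. Miclo, Recuit simulé sur $\mathbb R^n$. Étude de l'évolution de l'énergie libre, *Ann. Inst. H. Poincaré Probab. Statist.* 28 (1992).
- [St] E. M. Stein, *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory*, Princeton University Press, 1970.
- [SZ] L. Saloff-Coste, J. Zúñiga, Merging for time inhomogeneous finite Markov chains, Part I: singular values and stability, *Electron. J. Probab.* 14 (2009).
- [TWZ] W. Tang, Y. Wu, X. Y. Zhou, Discrete-time simulated annealing: a convergence analysis via the Eyring–Kramers law, *Numer. Algebra Control Optim.* (2024).
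- [TZ] W. Tang, X. Y. Zhou, Simulated annealing from continuum to discretization: a convergence analysis via the Eyring–Kramers law, arXiv:2102.02339.
- [WZ1] Y. Wang, L. Zhu, Global convergence of third-order Langevin dynamics for non-convex optimization via simulated annealing, arXiv:2609.28611.
- [WZ2] Y. Wang, L. Zhu, Non-convex optimization in singular loss landscapes: selection of minimizers and simulated annealing, arXiv:2612.04186.
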